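\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Remark}{Remark}

\title{A Short Proof of the Capacity of Private Information Retrieval Under Arbitrary Collusion Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao, Liu and Kang expressed the capacity of private information retrieval (PIR) from replicated databases, for any collusion pattern, through the value $S^*$ of a linear program. We give a short, self-contained proof of their theorem. The scheme places the answers on a $K$-dimensional grid, and one linear projection performs both the encoding and the decoding. The converse reads a feasible point of the same linear program off the chain rule for entropy, so it needs neither Shearer's lemma nor linear programming duality.
\end{abstract}

\section{Introduction}
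Private information retrieval (PIR), introduced by Chor \emph{et al.} \cite{chor}, asks how a user can fetch one of $K$ messages from $N$ replicated databases while hiding which one is wanted. The capacity is the best possible ratio of message size to download. When the databases do not communicate, Sun and Jafar \cite{sj1} showed that it equals $(1+N^{-1}+\cdots+N^{-(K-1)})^{-1}$. When any $T$ databases may pool their queries, the same authors \cite{sj2} obtained
\begin{align}
\left(1+\frac{T}{N}+\cdots+\left(\frac{T}{N}\right)^{K-1}\right)^{-1}. \label{TPIR}
\end{align}

Tajeddine \emph{et al.} \cite{taj} allowed the colluding sets to form an arbitrary family, and Jia, Sun and Jafar \cite{jia} solved the case of disjoint groups of databases. Yao, Liu and Kang \cite{ylk} then settled every pattern: the capacity is (\ref{TPIR}) with $N/T$ replaced by the value $S^*$ of a fractional packing problem. To our knowledge, the simplest available proof of their theorem has the following parts.
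1) Achievability adapts the scheme of \cite{sj2}. There is a block of queries for each nonempty subset of the messages, the blocks are tied together by MDS codes whose parameters depend on the subset, and each block is shared among the databases in proportion to an optimal packing. For decodability and the rate, \cite{ylk} refers back to \cite{sj2}.
2) The converse gives a bound in terms of a second, covering, linear program. Its key entropy inequality is proved in \cite{ylk} by an algorithm that applies submodularity repeatedly. Dornadula \emph{et al.} \cite{dpkk} use the fractional Shearer lemma \cite{mt} instead.
3) Strong duality shows that the two bounds agree.

In this paper, we replace the first two parts by shorter arguments, after which the third is unnecessary. No earlier result on PIR is used, not even (\ref{TPIR}). The whole scheme is the formula
\begin{align}
X=\mathbf{U}_\theta W_\theta+\mathbf{\Pi}_\theta\sum_{k\neq\theta}\mathbf{U}_kW_k, \nonumber
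\end{align}
where $W_\theta$ is the desired message, $X$ is the array of answers on a $K$-dimensional grid, $\mathbf{U}_k$ writes message $W_k$ onto the grid in a random basis, and $\mathbf{\Pi}_\theta$ is polynomial extrapolation along axis $\theta$. The user decodes by computing $X-\mathbf{\Pi}_\theta X$.

Several ingredients come from earlier work.
1) Random changes of basis, MDS coding of the undesired messages, and the induction over messages in the converse are due to Sun and Jafar \cite{sj1,sj2}. Weighting the databases by a fractional packing is due to \cite{ylk}.
2) Indexing queries by vectors whose coordinate sum names the database, with zero padding to save download, is the idea of Tian, Sun and Chen \cite{tsc} for non-colluding databases; see also \cite{ztsl} for coded storage.
3) On a single line of the grid, our decoder is that of the secret sharing scheme which D'Oliveira and El Rouayheb \cite{der} refine and lift to reach (\ref{TPIR}). Theirs and \cite{sj2} are the closest constructions with collusion that we know.
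4) The entropy increments in our converse are those of the usual chain rule proof of Shearer's lemma, as in \cite{mt}.
Our contribution is the grid projection, which makes decoding, rate and privacy each a check of a few lines, and the direct use of the increments in the packing problem.

\section{System Model}
We use the model of \cite{ylk}. Fix a finite field $\mathbb{F}_q$, measure entropy in $q$-ary units, and write $[a:b]=\{a,\dots,b\}$. Each of $N$ databases holds the messages $W_1,\dots,W_K$, which are independent and uniform on $\mathbb{F}_q^L$. To obtain $W_\theta$, the user sends a query $Q_n^{[\theta]}$ to Database $n$ and receives an answer $A_n^{[\theta]}$. For all $\theta\in[1:K]$ and $n\in[1:N]$, a scheme must satisfy
\begin{align}
I(W_{1:K};Q_{1:N}^{[\theta]})&=0, \label{ind}\\
H(A_n^{[\theta]}|Q_n^{[\theta]},W_{1:K})&=0, \label{det}\\
H(W_\theta|A_{1:N}^{[\theta]},Q_{1:N}^{[\theta]})&=0. \label{dec}
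\end{align}
A collusion pattern is a family $\mathcal{P}=\{\mathcal{T}_1,\dots,\mathcal{T}_M\}$ of subsets of $[1:N]$ whose union is $[1:N]$. With $\sim$ denoting equality in distribution, the privacy constraint is
\begin{align}
(Q_{\mathcal{T}}^{[1]},A_{\mathcal{T}}^{[1]},W_{1:K})\sim(Q_{\mathcal{T}}^{[\theta]},A_{\mathcal{T}}^{[\theta]},W_{1:K}),\qquad \theta\in[1:K],\ \mathcal{T}\in\mathcal{P}. \label{priv}
\end{align}
The rate of a scheme is $L/\sum_{n=1}^N H(A_n^{[\theta]})$, and by (\ref{priv}) it is the same for every $\theta$. The capacity $C_{\mathcal{P}}$ is the supremum of the rate over all $L$ and all schemes.

\section{Main Results}
For $S>0$, put
\begin{align}
R(S)=\left(1+\frac{1}{S}+\frac{1}{S^2}+\cdots+\frac{1}{S^{K-1}}\right)^{-1}. \nonumber
\end{align}

\begin{Theo}[Yao, Liu and Kang \cite{ylk}] \label{main}
For every collusion pattern $\mathcal{P}$, we have $C_{\mathcal{P}}=R(S^*)$, where $S^*$ is the optimal value of
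\begin{align}
\text{(LP)}\qquad \max_{\mathbf{y}}\quad&\sum_{n=1}^N y_n \nonumber\\
\text{subject to}\quad&\sum_{n\in\mathcal{T}}y_n\leq 1,\quad \mathcal{T}\in\mathcal{P}, \label{pack}\\
&y_n\geq 0,\quad n\in[1:N]. \nonumber
\end{align}
\end{Theo}

In \cite{ylk}, constraint (\ref{pack}) is written as $\mathbf{B}_{\mathcal{P}}^T\mathbf{y}\leq\mathbf{1}_M$, where $\mathbf{B}_{\mathcal{P}}$ is the incidence matrix of $\mathcal{P}$. The next section first turns a feasible point of (LP) into a scheme, and then extracts feasible points of (LP) from an arbitrary scheme.

\begin{Remark}
\normalfont The proof shows that the capacity is attained over every finite field, at a finite message length, with zero error and with answers of fixed length.
\end{Remark}

\section{Proofs}
\subsection{Achievability}
\begin{Theo} \label{ach}
Let $\mathbf{y}$ be a rational feasible point of (LP) with $S=\sum_n y_n>0$. Then some scheme has rate at least $R(S)$.
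\end{Theo}
\begin{IEEEproof}
If $S\leq 1$, download all messages from one database, at rate $1/K\geq R(S)$. Suppose then that $S>1$. Choose a positive integer $t$ such that every $ty_n$ is an integer, and let $s=tS>t$. We may assume $q\geq s$, because reading blocks of $r$ symbols as elements of $\mathbb{F}_{q^r}$ does not change the rate. Fix distinct $\alpha_0,\dots,\alpha_{s-1}\in\mathbb{F}_q$.

\emph{The grid.}
Let $\Omega=[0:s-1]^K$. A \emph{$\theta$-line} is a set of $s$ points of $\Omega$ that differ only in coordinate $\theta$. Partition the residues modulo $s$ among the databases, giving $ty_n$ of them to Database $n$. A point $z\in\Omega$ is \emph{owned} by the database that holds the residue of $z_1+\cdots+z_K$. This sum takes each residue once on a line, so (\ref{pack}) gives, for every $\theta$,
\begin{align}
\text{each $\mathcal{T}\in\mathcal{P}$ owns at most $t$ points of each $\theta$-line.} \label{line}
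\end{align}
Let $\Omega_k=\{z\in\Omega: z_k\geq t\}$, and let $V_k$ be the space of arrays $f\in\mathbb{F}_q^{\Omega}$ that vanish outside $\Omega_k$. The message length is $L=\dim V_k=(s-t)s^{K-1}$.

Define a linear map $\mathbf{\Pi}_\theta$ on $\mathbb{F}_q^\Omega$ as follows. On each $\theta$-line, take the polynomial $p$ of degree less than $t$ that satisfies $p(\alpha_{z_\theta})=f(z)$ at the $t$ points with $z_\theta<t$, and set $(\mathbf{\Pi}_\theta f)(z)=p(\alpha_{z_\theta})$ on the whole line. Then
\begin{align}
\mathbf{\Pi}_\theta^2=\mathbf{\Pi}_\theta,\qquad \mathbf{\Pi}_\theta V_\theta=\{0\},\qquad \mathbf{\Pi}_\theta V_k\subseteq V_k\quad(k\neq\theta). \label{proj}
\end{align}
The first two hold because $\mathbf{\Pi}_\theta$ reads only the values with $z_\theta<t$ and leaves them unchanged. The third holds because $\Omega_k$ is a union of $\theta$-lines.

\emph{The scheme.}
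The user draws linear isomorphisms $\mathbf{U}_k:\mathbb{F}_q^L\to V_k$, $k\in[1:K]$, uniformly and independently of each other and of the messages. View them as matrices with rows indexed by $\Omega$, and set
\begin{align}
\mathbf{G}_\theta=\mathbf{U}_\theta,\qquad \mathbf{G}_k=\mathbf{\Pi}_\theta\mathbf{U}_k\quad(k\neq\theta),\qquad X=\sum_{k=1}^K\mathbf{G}_kW_k. \nonumber
\end{align}
Each database is sent the rows of $\mathbf{G}_1,\dots,\mathbf{G}_K$ at the points it owns, and answers with the entries of $X$ at those points. Thus (\ref{ind}) and (\ref{det}) hold.

\emph{Decoding.}
By (\ref{proj}), $X-\mathbf{\Pi}_\theta X=\mathbf{U}_\theta W_\theta$. The matrix $\mathbf{U}_\theta$ is injective and is part of the queries, so (\ref{dec}) holds.

\emph{Rate.}
By (\ref{proj}), the rows of each $\mathbf{G}_k$ outside $\Omega_k$ are zero. Hence $X$ vanishes on the corner $[0:t-1]^K$, and these entries need not be sent. The rate is therefore at least
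\begin{align}
\frac{(s-t)s^{K-1}}{s^K-t^K}=\frac{1-S^{-1}}{1-S^{-K}}=R(S). \nonumber
\end{align}

\emph{Privacy.}
Fix $\mathcal{T}\in\mathcal{P}$, and let $Z_k$ be the set of points of $\Omega_k$ owned by $\mathcal{T}$. This set does not depend on $\theta$. Apart from rows that are always zero, $Q_{\mathcal{T}}^{[\theta]}$ consists of the submatrices $\mathbf{G}_k[Z_k,:]$, $k\in[1:K]$, which are independent.

Each $\mathbf{G}_k[Z_k,:]$ has full row rank, that is, any values prescribed on $Z_k$ extend to an array in the image of $\mathbf{G}_k$. For $k=\theta$ this is clear, as the image is $V_\theta$. For $k\neq\theta$, by (\ref{line}) at most $t$ values are prescribed on each $\theta$-line in $\Omega_k$. Interpolate them on each such line by a polynomial of degree less than $t$, and put zero outside $\Omega_k$. The resulting array $f\in V_k$ satisfies $f=\mathbf{\Pi}_\theta f$, so it lies in $\mathbf{\Pi}_\theta V_k$, the image of $\mathbf{G}_k$.

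Right multiplication by a fixed invertible $L\times L$ matrix preserves the distribution of $\mathbf{U}_k$, and hence that of $\mathbf{G}_k[Z_k,:]$. Any two $|Z_k|\times L$ matrices of full row rank are related by such a multiplication. So $\mathbf{G}_k[Z_k,:]$ is uniform over these matrices, and the distribution of $Q_{\mathcal{T}}^{[\theta]}$ does not depend on $\theta$. Finally, $Q_{\mathcal{T}}^{[\theta]}$ is independent of $W_{1:K}$, and $A_{\mathcal{T}}^{[\theta]}$ is the same function of the two for every $\theta$. This proves (\ref{priv}).
\end{IEEEproof}

\begin{Remark}
\normalfont The entry $X(z)$ mixes the messages $k$ with $z_k\geq t$. The sums over subsets of messages in \cite{sj2,ylk} are thus still present, but the grid supplies their multiplicities and alignment. They no longer have to be listed, counted, or given separate codes.
\end{Remark}

\subsection{Converse}
\begin{Theo} \label{conv}
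Every scheme has rate at most $R(S^*)$.
\end{Theo}
\begin{IEEEproof}
For $k\in[1:K]$, let
\begin{align}
h_k=H(A_{1:N}^{[k]}|Q_{1:N}^{[k]},W_{1:k-1}),\qquad r_k=H(A_{1:N}^{[k]}|Q_{1:N}^{[k]},W_{1:k}). \nonumber
\end{align}
By (\ref{dec}) and (\ref{ind}),
\begin{align}
h_k=H(W_k,A_{1:N}^{[k]}|Q_{1:N}^{[k]},W_{1:k-1})=L+r_k. \label{hk}
\end{align}
Fix $k<K$. The chain rule gives $h_{k+1}=\sum_{n=1}^N u_n$, where
\begin{align}
u_n=H(A_n^{[k+1]}|A_{1:n-1}^{[k+1]},Q_{1:N}^{[k+1]},W_{1:k})\geq 0. \nonumber
\end{align}
For every $\mathcal{T}\in\mathcal{P}$,
\begin{align}
\sum_{n\in\mathcal{T}}u_n&\leq H(A_{\mathcal{T}}^{[k+1]}|Q_{\mathcal{T}}^{[k+1]},W_{1:k}) \label{c1}\\
&=H(A_{\mathcal{T}}^{[k]}|Q_{\mathcal{T}}^{[k]},W_{1:k}) \label{c2}\\
&=I(W_{1:K};A_{\mathcal{T}}^{[k]},Q_{\mathcal{T}}^{[k]}|W_{1:k})
\leq I(W_{1:K};A_{1:N}^{[k]},Q_{1:N}^{[k]}|W_{1:k})=r_k. \label{c3}
\end{align}
For (\ref{c1}), drop from the conditioning in $u_n$ all queries and answers of databases outside $\mathcal{T}$, and apply the chain rule within $\mathcal{T}$. Step (\ref{c2}) is (\ref{priv}). Both equalities in (\ref{c3}) follow from (\ref{ind}) and (\ref{det}).

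If $r_k>0$, this says that $(u_1,\dots,u_N)/r_k$ is feasible for (LP), so $h_{k+1}\leq S^*r_k$. If $r_k=0$, the same inequality holds, since every $n$ lies in some $\mathcal{T}$ and so $u_n=0$. With (\ref{hk}), we obtain
\begin{align}
h_k\geq L+\frac{h_{k+1}}{S^*}\quad(k<K),\qquad h_K\geq L. \nonumber
\end{align}
Therefore $\sum_n H(A_n^{[1]})\geq h_1\geq L\sum_{i=0}^{K-1}(S^*)^{-i}=L/R(S^*)$.
\end{IEEEproof}

\subsection{Capacity}
The feasible region of (LP) is a polytope in $[0,1]^N$ that contains $(1,0,\dots,0)$ and is defined by inequalities with integer coefficients. Hence $1\leq S^*\leq N$, and the optimum is attained at a vertex, which is rational. Theorem \ref{ach} at this vertex gives $C_{\mathcal{P}}\geq R(S^*)$, and Theorem \ref{conv} gives $C_{\mathcal{P}}\leq R(S^*)$. This proves Theorem \ref{main}.

\section{Some Examples}
The following illustrations, both with $K=2$, are not needed for the proof.

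\subsection{$N=3$ and $\mathcal{P}=\{\{1,2\},\{1,3\},\{2,3\}\}$}
The optimal point is $\mathbf{y}=(\frac12,\frac12,\frac12)$, so $t=2$, $s=3$ and $L=3$. Work over $\mathbb{F}_3$ with $\alpha_i=i$, and give residue $n-1$ to Database $n$. Let $a_j$ be the entry of $\mathbf{U}_1W_1$ at $(2,j)$, and let $b_j$ be the entry of $\mathbf{U}_2W_2$ at $(j,2)$. Extrapolation sends $(b_0,b_1,b_2)$ to $(b_0,b_1,2b_1-b_0)$, and the answers outside the corner are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & DB 1 & DB 2 & DB 3\\ \hline
points & $(2,1),\ (1,2)$ & $(2,2)$ & $(2,0),\ (0,2)$\\ \hline
$\theta=1$ & $a_1,\ b_1$ & $a_2+(2b_1-b_0)$ & $a_0,\ b_0$\\ \hline
$\theta=2$ & $a_1,\ b_1$ & $(2a_1-a_0)+b_2$ & $a_0,\ b_0$\\ \hline
\end{tabular}
\end{center}
For either $\theta$, any two databases see a uniformly random pair of linearly independent forms in each message. The rate is $\frac35=R(\frac32)$.

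\subsection{$N=5$ and $\mathcal{P}=\{\{1,2,3\},\{1,4\},\{2,4\},\{3,4\},\{5\}\}$}
This is the first example of \cite{ylk}, with optimal point $\mathbf{y}=\frac13(1,1,1,2,3)$. Here $t=3$ and $s=8$, and we take $q\geq 8$. Give the databases the residues $\{0\}$, $\{1\}$, $\{2\}$, $\{3,4\}$ and $\{5,6,7\}$, so that each colluding set owns three points of every row and column of the $8\times8$ grid. Outside the $3\times3$ corner, the databases own $7$, $6$, $5$, $13$ and $24$ points. The user recovers $L=40$ symbols from $55$, at rate $\frac{8}{11}=R(\frac83)$. The scheme of \cite{ylk} reaches this rate by recovering $64$ symbols from $88$.

\section{Conclusions}
We have derived the capacity theorem of Yao, Liu and Kang from elementary linear algebra, polynomial interpolation and the chain rule. A single linear program serves both directions. In the scheme, its constraints limit how many points of a line a colluding set owns. In the converse, they are satisfied by the normalized entropy increments of the answers.

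\end{document}
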